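\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Learning to detect an oddball target before a deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $K$ processes has a distribution different from that of the others. A decision maker observes one process of its choice in each time slot, and must name the odd process after exactly $n$ slots. We determine how fast the probability of false detection can decay with $n$. When neither distribution is known, the largest exponent that a single policy can guarantee is $\gamma_K$ times the relative entropy between the two distributions, where $\gamma_K=1/16$ for $3\le K\le 9$ and $\gamma_K=(K-2)(K-3)(K-6)/(K^2(K-4)^2)$ for $K\ge 10$. This holds at all signal strengths for Gaussian observations, and in the limit of a weak target for Poisson observations and for finite alphabets. The constant becomes $1/(K+2)$ when the non-odd distribution is known. When both distributions are known, we find the optimal exponent for every pair of Poisson rates. One construction attains all these exponents. It samples according to a posterior in which the mass of the leading process is capped.

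In a model of visual search for a weak target, the viewing time needed for a given accuracy is then proportional to $K+1$, $K+2$ or $K+3$, up to $O(1/K)$, according to whether the subject knows both images, only the distractor, or neither. In the last case the time does not depend on $K$ for $K\le 9$.
\end{abstract}

\section{Introduction}
Suppose that $K$ processes run side by side and that all but one of them share a distribution $f$. The remaining one, the odd process, has distribution $g$. In each time slot a decision maker observes one process, chosen in the light of what it has seen so far. After $n$ slots it must say which process is odd. We ask how small the probability of false detection can be made, and how much is lost when $f$ and $g$ have to be learnt during the search.

Vaidhiyan and Sundaresan \cite{VS} solved the version of this problem in which the decision maker stops when it likes. For Poisson processes with unknown rates, they showed that the least expected time needed to reach error probability $\alpha$ is asymptotically $\log(1/\alpha)/D^*$, for an explicit $D^*$. This relies on the freedom to keep sampling on the rare occasions when the observations mislead. Such occasions add almost nothing to the mean delay. Under a deadline they determine the probability of error, and a policy has to perform well along every misleading sample path. For this reason the deadline problem has resisted exact solution, even with three hypotheses and known distributions \cite{NAV,Vij}.

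We find the optimal constants for the oddball problem, for every $K\ge3$ and at three levels of prior knowledge. For Gaussian observations, the best error exponent that can be guaranteed is $c\,D(f\Vert g)$, where
\begin{align*}
c=\frac{K-1}{K^2}\ \text{ if $f$ and $g$ are known},\qquad
c=\frac1{K+2}\ \text{ if only $f$ is known},\qquad
c=\gamma_K\ \text{ if neither is known},
\end{align*}
and
\begin{align}
\label{eq:gamma}
\gamma_K:=\begin{cases}
\dfrac1{16}, & 3\le K\le 9,\\[2ex]
\dfrac{(K-2)(K-3)(K-6)}{K^2(K-4)^2}, & K\ge 10.
\end{cases}
\end{align}
The same constants are optimal for weak targets in the Poisson model of \cite{VS}, with any number of neurons, and for distributions on any finite alphabet. With known Poisson rates we obtain the exact exponent at every signal strength.

The converse is proved by an adversary who manufactures the observations. It makes two processes look odd, and it exploits the unknown signal strength to punish any neglect of the other processes. Achievability rests on a condition that involves a single time slot. Roughly, a family of exponents is attainable if, under every prior that gives no process more than half of the mass, some process yields as much information as the prior mean of the exponent. For the oddball problem this condition can be evaluated, and it meets the converse.

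The question arises in visual search \cite{SO}, where a subject looks for an odd image among distractors and the display may be shown for a fixed time only. The constant $D^*$ increases with $K$, so the theory of \cite{VS} attaches no cost to additional distractors. The deadline exponents do attach one.

\subsection{Prior Work}
Chernoff \cite{Che} began the study of sequential tests with controlled observations. For the expected stopping time, the first-order theory now covers best arm identification \cite{GK}, composite hypotheses in exponential families \cite{DBV}, and very general models \cite{DS}. Nitinawarat and Veeravalli \cite{NV} treated sequential search with $f$ known and $g$ unknown.

For a fixed number of observations, Hayashi \cite{Hay} found the optimal exponent for two simple hypotheses. Nitinawarat, Atia and Veeravalli \cite{NAV} found it for non-adaptive policies and any number of hypotheses. For adaptive policies they gave bounds, and left the exact exponent open. Casta\~n\'on \cite{Cas} identified optimal finite-horizon search rules when $f$ and $g$ are known and satisfy a symmetry condition. When $K=3$ and the noise is binary and symmetric, a search policy is a feedback code with three messages, and the exponent is due to Berlekamp \cite{Ber}; see also Burnashev \cite{Bur}. Li, Nitinawarat and Veeravalli \cite{LNV} studied a fixed sample size with unknown distributions, but with every process observed in every slot.

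In the bandit literature a deadline is called a fixed budget. It is known there that adapting to unknown parameters has a price \cite{CL,Deg,Gol}. Komiyama, Tsuchiya and Honda \cite{KTH} expressed the minimax exponent as a limit of max-min problems over a growing number of batches. For finitely many simple hypotheses, Vijayan \cite{Vij} identified this limit through a Hamilton--Jacobi--Isaacs equation, and designed policies using Blackwell approachability. Komiyama, Jang and Honda \cite{KJH} gave best arm policies that are minimax optimal up to a constant factor. These works do not evaluate the exponent for the oddball problem.

We use several ideas from this literature. The passage from error exponents to a game against an adversary is as in \cite{KTH,Vij}. Our converse for known distributions has two phases, in the manner of Berlekamp's argument. Bounding the error by a function of the likelihoods that contracts in each slot goes back to Zigangirov's analysis of feedback codes \cite{Zig}. The entropic smoothing that we use is standard in online learning \cite{CBL}.

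\subsection{Our Contribution}
\begin{itemize}
\item In contrast to \cite{VS,NV,DBV,DS}, the deadline is hard and the criterion is the probability of false detection.
\item In contrast to \cite{NAV,KTH,Vij,KJH}, we obtain matching bounds in closed form, for every $K\ge3$, with both distributions unknown. In particular, we compute the exact price of learning.
\item For known distributions we do not need the symmetry assumed in \cite{Cas,Ber}. The answer for Poisson processes takes different forms for a high-rate and a low-rate target.
\item Our sufficient condition for achievability (Proposition \ref{prop:principle}) uses nothing about the oddball structure, and applies to other active tests of composite hypotheses.
\end{itemize}

\subsection{Organisation}
Section \ref{sec:model} sets up the model. Section \ref{sec:converse} gives upper bounds on the exponent. Section \ref{sec:ach} describes the policy, shows that it meets these bounds, and states the main theorem. Section \ref{sec:visual} interprets the results for visual search, and Section \ref{sec:conclusion} lists what remains open. Two proofs are deferred to the appendices.

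\section{Model}
\label{sec:model}
Fix $K\ge3$. A configuration is a triplet $\Psi=(H,f,g)$. Here $H\in\{1,\ldots,K\}$ is the index of the odd process, $g$ is the distribution of its output in one slot, and $f\ne g$ is the corresponding distribution for every other process. Write $p_\Psi^a=g$ if $a=H$, and $p_\Psi^a=f$ otherwise. We use one symbol for a distribution, its density and its parameter, and we omit the dominating measure from integrals. We consider three families.
\begin{itemize}
\item {\it Poisson:} $d$ independent counts with rate vector $f=(f_j)\in(0,\infty)^d$. The model of \cite{VS} has $d=1$, $g=R_1$ and $f=R_2$.
\item {\it Finite:} a probability vector $f=(f_j)$ with positive entries on an alphabet of $d\ge2$ letters.
\item {\it Gaussian:} a normal distribution on $\mathbb{R}^d$ with mean $f$ and identity covariance.
\end{itemize}

A policy $\pi$ specifies, for each deadline $n$, how to choose the process $A_t$ to be observed in slot $t\le n$, and how to choose the final decision $\delta$. Each choice may depend on the past and on independent randomisation. Given the past and $A_t=a$, the observation $X_t$ has distribution $p_\Psi^a$. The error exponents of $\pi$ are
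\begin{align*}
e_\pi(\Psi):=\liminf_{n\to\infty}-\frac1n\log P_\Psi(\delta\ne H),\qquad e_\pi(f,g):=\min_H e_\pi(H,f,g).
\end{align*}
When a distribution is said to be known, the policy may depend on it.

If the distributions are unknown, one policy has to serve all pairs $(f,g)$, and we measure its exponent against the relative entropy $D(f\Vert g)$. Define the {\it efficiency} of $\pi$ at a member $p$ of the family by
\begin{align*}
\Eff(\pi;p):=\liminf_{(f,g)\to(p,p),\ f\ne g}\ \frac{e_\pi(f,g)}{D(f\Vert g)}.
\end{align*}
When $f$ is known, we put $f=p$ and let only $g$ tend to $p$.

Finally, let
\begin{align*}
C(u):=-\log\int g^uf^{1-u},\qquad 0\le u\le1.
\end{align*}
This function is strictly concave, vanishes at $0$ and $1$, and has $C'(0)=D(f\Vert g)$. Denote its maximiser by $u^*$. In the Gaussian family $C(u)=u(1-u)D(f\Vert g)$ and $D(f\Vert g)=\Vert f-g\Vert^2/2$. In the Poisson family $C(u)=\sum_j[ug_j+(1-u)f_j-g_j^uf_j^{1-u}]$.

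\section{The converse - Upper bounds on the exponent}
\label{sec:converse}
We first reduce the converse to a deterministic game. Let $\Theta$ be a finite set of configurations. Let $\mathcal{Q}$ be a finite set of distributions such that $\log(q/p_\Psi^a)$ has finite variance under $q$, for all $q\in\mathcal{Q}$, $\Psi\in\Theta$ and $a$. An {\it adversary} picks $q_t\in\mathcal{Q}$ as a function of $n$ and of the actions $a_1,\ldots,a_t$. The {\it cost} of $\Psi$ up to time $t$ is
\begin{align*}
x_\Psi(t):=\sum_{s\le t}D(q_s\Vert p_\Psi^{a_s}).
\end{align*}

\begin{lemma}
\label{lem:game}
Let $b:\Theta\to\mathbb{R}$. Suppose that some adversary ensures the following. For every $n$ and every sequence of actions, two configurations with different odd indices satisfy $x_\Psi(n)\le nb(\Psi)+O(1)$, with a uniform constant. Then every policy has $e_\pi(\Psi)\le b(\Psi)$ for some $\Psi\in\Theta$.
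\end{lemma}

\begin{IEEEproof}
Run the policy on observations $X_t\sim q_t$, and call the resulting law $\mathbb{Q}$. The log likelihood ratio of $\mathbb{Q}$ to $P_\Psi$ is $\Lambda_\Psi=\sum_{t\le n}\log(q_t/p_\Psi^{A_t})(X_t)$. Under $\mathbb{Q}$, the difference $\Lambda_\Psi-x_\Psi(n)$ is a sum of martingale differences with total variance $O(n)$. So for large $n$, with $\mathbb{Q}$-probability at least $1/2$, all these differences are at most $n^{2/3}$.

The decision is wrong for at least one of the two configurations in the hypothesis. Hence, for some $\Psi\in\Theta$, the event $\{\delta\ne H,\ \Lambda_\Psi\le nb(\Psi)+2n^{2/3}\}$ has $\mathbb{Q}$-probability at least $1/(2|\Theta|)$. A change of measure gives
\begin{align*}
P_\Psi(\delta\ne H)\ge \frac{1}{2|\Theta|}\,e^{-nb(\Psi)-2n^{2/3}}.
\end{align*}
Since $\Theta$ is finite, the same $\Psi$ serves for infinitely many $n$.
\end{IEEEproof}
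\vspace*{0.1in}

Two sampling proportions appear in both the converse and the achievability. Let
\begin{align}
\label{eq:lambdastar}
(\lambda_0^*,\lambda_1^*):=\begin{cases}
\left(\dfrac{1}{2(K-2)},\ \dfrac14\right), & K\le9,\\[2.5ex]
\left(\dfrac{K-6}{K(K-4)},\ \dfrac{2(K-3)}{K(K-4)}\right), & K\ge10.
\end{cases}
\end{align}
Substitution shows that $\lambda_0^*\le1/2$, that $\lambda_1^*\le1/4$, and that
\begin{align}
\label{eq:lambdafacts}
(K-2)\lambda_0^*+2\lambda_1^*=1,\qquad \lambda_1^*(\tfrac12-\lambda_1^*)=\gamma_K\le\lambda_0^*(1-\lambda_0^*),
\end{align}
with equality in the last relation when $K\ge10$. When two processes look equally odd, each of them needs a fraction $\lambda_1^*$ of the slots, and each of the others gets a fraction $\lambda_0^*$.

\begin{proposition}
\label{prop:convlearn}
In each of the three families, every policy has $\Eff(\pi;p)\le\gamma_K$ at every $p$. If $f=p$ is known, every policy has $\Eff(\pi;p)\le1/(K+2)$.
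\end{proposition}

\begin{IEEEproof}
We play the game with real numbers and squared distances, and then transfer it to the family. A scalar configuration $(H,m,\Delta)$ has value $m+\Delta$ at the odd process and $m$ elsewhere. Against real numbers $q_t$, its normalised cost is
\begin{align*}
y(t):=\frac1{\Delta^2}\sum_{s\le t}\left(q_s-m-\Delta1_{\{a_s=H\}}\right)^2.
\end{align*}
Let $c=\gamma_K$, or $c=1/(K+2)$ if $f$ is known. Fix $B\ge2$. We construct finitely many scalar configurations, all with $m=0$ if $f$ is known, and an adversary for which two configurations with different odd indices end with
\begin{align}
\label{eq:goal}
y(n)\le n(c+3/B)+1.
\end{align}

{\it Step 1: The configurations.} Let $N_P$ count the slots spent so far on the pair $\{1,2\}$, and let $N_k$ count those spent on process $k\ge3$.

Suppose first that $f$ is unknown. Take
\begin{align*}
\Psi_1=(1,-\lambda_1^*,1),\qquad \Psi_2=(2,\lambda_1^*,-1),\qquad \Psi_k^\beta=(k,-\lambda_0^*\beta,\beta)\quad\text{for } k\ge3,\ \beta\in\{B,B^2\}.
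\end{align*}
The {\it basic response} is $1/2$ at process $1$, $-1/2$ at process $2$, and $0$ elsewhere. Under it, $\Psi_1$ and $\Psi_2$ both pay $(\frac12-\lambda_1^*)^2$ for a slot spent on the pair, and $(\lambda_1^*)^2$ for any other slot. If $K\le9$, both amounts equal $1/16$, and (\ref{eq:goal}) holds already.

Let $K\ge10$. By (\ref{eq:lambdafacts}), under the basic response the costs of $\Psi_1$ and $\Psi_2$ at any time $t\le n$ are at most
\begin{align*}
n(\lambda_1^*)^2+(\tfrac14-\lambda_1^*)N_P=nc+(\tfrac14-\lambda_1^*)(N_P-2\lambda_1^*n).
\end{align*}
As long as $|q_s|\le\beta/B$, the configuration $\Psi_k^\beta$ pays at most $(1_{\{a_s=k\}}-\lambda_0^*)^2+3/B$ in slot $s$. Its cost is then at most
\begin{align*}
n(\lambda_0^*)^2+(1-2\lambda_0^*)N_k+3n/B=nc+(1-2\lambda_0^*)(N_k-\lambda_0^*n)+3n/B.
\end{align*}
Give the pair the {\it quota} $2\lambda_1^*n$, and give each process $k\ge3$ the quota $\lambda_0^*n$.

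If $f$ is known, take instead $\Psi_1=(1,0,1)$, $\Psi_2=(2,0,1)$ and $\Psi_k^\beta=(k,0,\beta)$. Let the basic response be $1/2$ on the pair and $0$ elsewhere. The two cost bounds become $N_P/4$ and $N_k+3n/B$. Give the pair the quota $4cn$ and each other process the quota $cn$.

In both cases there are $K-1$ groups, namely the pair and the single processes $k\ge3$, and their quotas add up to $n$. In both cases a configuration satisfies (\ref{eq:goal}) if the count of its group exceeds the quota by at most one. For $\Psi_1$ and $\Psi_2$ this requires the basic response. For $\Psi_k^\beta$ it requires only that $|q_s|\le\beta/B$ throughout.

{\it Step 2: The adversary.} Call a group {\it full} once its count has reached its quota. The adversary uses the basic response up to and including the first slot $\sigma$ at the end of which the pair is full and at most one other group is not full.

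Suppose that there is no such slot. Then at time $n$ either the pair is not full, or two processes $k,k'\ge3$ are not full. Accordingly $\Psi_1$ and $\Psi_2$, or $\Psi_k^B$ and $\Psi_{k'}^B$, satisfy (\ref{eq:goal}).

Otherwise, some group becomes full in slot $\sigma$. Let $\Psi$ be $\Psi_1$ if this group is the pair, and $\Psi_j^B$ if it is process $j$. Then $\Psi$ satisfies the bound (\ref{eq:goal}) at time $\sigma$. Choose $k\ge3$, outside this group, such that every group other than $k$ is full. After slot $\sigma$, the adversary responds with the values that $\Psi$ assigns to the observed processes. The cost of $\Psi$ does not grow any further.

All responses have absolute value at most $B$, so the cost bound for $\Psi_k^{B^2}$ remains valid until time $n$. The other groups are full and the quotas add up to $n$, so $N_k$ never exceeds its quota. Thus $\Psi$ and $\Psi_k^{B^2}$ satisfy (\ref{eq:goal}), and their odd indices differ.

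{\it Step 3: Transfer.} Let $p_x=p+x\xi$ be a line through $p$ in the parameter set. There is $J>0$ such that $D(p_x\Vert p_{x'})=(J/2)(x-x')^2(1+o(1))$ as $x,x'\to0$. Replace each of the finitely many values $x$ used above by the distribution $p_{\epsilon x}$. As $\epsilon\to0$, a scalar configuration becomes a configuration $(H,f,g)$ whose cost is at most $(1+o(1))D(f\Vert g)\,y(n)$, uniformly in $n$ and in the actions. By Lemma \ref{lem:game}, one of these configurations has
\begin{align*}
e_\pi(f,g)\le(1+o(1))(c+3/B)D(f\Vert g).
\end{align*}
Let $\epsilon\to0$ and then $B\to\infty$.
\end{IEEEproof}
\vspace*{0.1in}

We turn to known distributions. Here $f\neq g$ may be any two positive densities such that $\log(g/f)$ has finite variance under both. Say that $(f,g)$ is of {\it type I} if $C(u)\ge C(1-u)$ for all $u\le1/2$, and of {\it type II} if $C(u)\le C(1-u)$ for all $u\le1/2$.

Gaussian pairs are of both types. For Poisson rates with $g>f$ and $z=2u-1\in[0,1]$, we have
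\begin{align*}
C(u)-C(1-u)=z(g-f)-2\sqrt{fg}\,\sinh\left(\tfrac z2\log\tfrac gf\right).
\end{align*}
The right-hand side is concave in $z$ and vanishes at $z=0$ and $z=1$, so it is non-negative. Hence the pair is of type II if $g>f$. Exchanging $f$ and $g$ shows that it is of type I if $g<f$.

For a pair of type II, the function $C(u)-C(u/(K-1))$ is non-negative at $1-1/K$ and negative at $1$. Every positive root satisfies $u/(K-1)<u^*<u$, and on that range the function is strictly decreasing. So there is exactly one positive root $u_K$, and $1-1/K\le u_K<1$. Define
\begin{align}
\label{eq:EK}
E_K(f,g):=\begin{cases}
C(\min\{1/K,u^*\}) & \text{for type I},\\
C(u_K)=C(u_K/(K-1)) & \text{for type II}.
\end{cases}
\end{align}
For a pair of both types, each expression equals $C(1/K)$.

\begin{proposition}
\label{prop:convknown}
If $(f,g)$ is of type I or II, every policy has $e_\pi(f,g)\le E_K(f,g)$. For an arbitrary pair, every policy has $e_\pi(f,g)\le C(\min\{1/(K-1),u^*\})$.
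\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:known}.
\end{IEEEproof}

\section{Achievability - Capped posterior}
\label{sec:ach}
We start with a finite set $\Theta$ of configurations in which every odd index occurs, and with target exponents $E(\Psi)$ for $\Psi\in\Theta$. For a probability vector $w$ on $\Theta$, let $\Ent(w)$ be its entropy, and let $w(k)$ be the mass of the configurations with odd index $k$. Define
\begin{align*}
I_a(w):=-\log\int\prod_{\Psi\in\Theta}(p_\Psi^a)^{w_\Psi}.
\end{align*}
This measures how much the configurations weighted by $w$ disagree about process $a$.

Fix a cap $r\in(0,1/2]$. Call $w$ {\it $r$-balanced} if $w(k)\le r$ for all $k$, or if $w(k)=r$ for some $k$. For $r=1/2$ this says only that no index has more than half of the mass. Our condition on the target exponents is
\begin{align}
\label{eq:condition}
\max_aI_a(w)\ \ge\ \sum_\Psi w_\Psi E(\Psi)\qquad\text{for every $r$-balanced }w.
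\end{align}

For $\eta>0$ and $z\in\mathbb{R}^\Theta$, put
\begin{align*}
F_i(z):=\max_{w:\,w(i)\le r}\left[\langle w,z\rangle+\Ent(w)/\eta\right],\qquad F(z):=\min_iF_i(z).
\end{align*}
The objective is strictly concave, so each maximiser is unique. It has full support, because the entropy has infinite slope at the boundary.

\vspace*{0.1in}
\begin{quote}
{\it Policy: Capped posterior} ($\pi_C(\Theta,E,r,\eta)$)\\
At time $t=0,1,\ldots,n$, with ties resolved in a fixed order:
\begin{itemize}
\item Compute the scores $z_\Psi(t)=tE(\Psi)+\sum_{s\le t}\log p_\Psi^{A_s}(X_s)$.
\item Let the {\it leader} $i^*(t)$ minimise $F_i(z(t))$, and let $w^t$ be the maximiser in $F_{i^*(t)}(z(t))$.
\item If $t<n$, observe a process $A_{t+1}$ that maximises $I_a(w^t)$.
\item If $t=n$, declare $\delta=i^*(n)$.
\end{itemize}
\end{quote}
\vspace*{0.1in}

Without the cap, $w^t_\Psi$ would be proportional to $e^{\eta z_\Psi(t)}$. This is a tempered posterior that favours the configurations with large target exponents. The cap stops the policy from ever trusting the leader fully.

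\begin{proposition}
\label{prop:principle}
Assume (\ref{eq:condition}). For every $\epsilon>0$ there is $\eta>0$ such that, under $\pi_C(\Theta,E,r,\eta)$,
\begin{align*}
P_\Psi(\delta\ne H)\le|\Theta|^{1/\eta}\,e^{-n(E(\Psi)-\epsilon)}\qquad\text{for all $n$ and all }\Psi\in\Theta.
\end{align*}
\end{proposition}

\begin{IEEEproof}
Fix a time $t$, and write $z=z(t)$, $i=i^*(t)$ and $w=w^t$.

We first show that $w$ is $r$-balanced. This is clear if $w(i)=r$. If $w(i)<r$, then by concavity $w$ is the maximiser with no cap at all. Every $F_k(z)$ is at most the uncapped maximum, and at least $F_i(z)$. So every $F_k(z)$ equals the uncapped maximum. By uniqueness $w$ is the maximiser for every $k$, and hence $w(k)\le r$ for all $k$.

Next we bound the change in $F$. The first-order optimality of $w$ gives, for every $w'$ with $w'(i)\le r$,
\begin{align*}
\langle w',z\rangle+\Ent(w')/\eta\le F_i(z)-D(w'\Vert w)/\eta.
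\end{align*}
Add $\langle w',\zeta\rangle$ to both sides, maximise over $w'$, and use the Gibbs variational formula. For every $\zeta\in\mathbb{R}^\Theta$ we get
\begin{align}
\label{eq:step}
F(z+\zeta)\le F_i(z+\zeta)\le F(z)+\frac1\eta\log\sum_\Psi w_\Psi e^{\eta\zeta_\Psi}.
\end{align}
When process $a$ is observed, the increment of the scores is $\zeta_\Psi=E(\Psi)+\log p_\Psi^a(X_{t+1})$. Integrating over $X_{t+1}$ against the dominating measure gives
\begin{align*}
\int e^{F(z(t+1))}\le e^{F(z(t))}\,G_{\eta,a}(w),\qquad
G_{\eta,a}(w):=\int\Big(\sum_\Psi w_\Psi\big(e^{E(\Psi)}p_\Psi^a\big)^\eta\Big)^{1/\eta}.
\end{align*}

The integrand of $G_{\eta,a}$ is a power mean. It is dominated by the integrable function $\max_\Psi e^{E(\Psi)}p_\Psi^a$, and it decreases to the geometric mean as $\eta\downarrow0$. So $G_{\eta,a}$ is continuous on the simplex, and decreases to the continuous function $\exp(\langle w,E\rangle-I_a(w))$. By Dini's theorem the convergence is uniform. By (\ref{eq:condition}), the limit is at most $1$ when $w$ is $r$-balanced and $a$ maximises $I_a(w)$. We may therefore choose $\eta$ so that $G_{\eta,A_{t+1}}(w^t)\le e^\epsilon$ after every history.

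Since $F(0)\le(\log|\Theta|)/\eta$, integration over all $n$ observations gives $\int e^{F(z(n))}\le|\Theta|^{1/\eta}e^{n\epsilon}$. If $\delta\ne H$, then the point mass at $\Psi=(H,f,g)$ satisfies the cap in $F_\delta$, so $z_\Psi(n)\le F_\delta(z(n))=F(z(n))$. Consequently
\begin{align*}
e^{nE(\Psi)}P_\Psi(\delta\ne H)=\int_{\{\delta\ne H\}}e^{z_\Psi(n)}\le\int e^{F(z(n))}\le|\Theta|^{1/\eta}e^{n\epsilon}.
\end{align*}
\end{IEEEproof}

The policy $\pi_C$ does not use the deadline, except to stop. To cover a continuum of configurations, we run it on a grid that is refined slowly as $n$ grows.

\begin{proposition}
\label{prop:extension}
Let $\mathcal{S}$ be a set of pairs $(f,g)$ that is either finite or contained in one of the three families. Let $E(f,g)$ be continuous on $\mathcal{S}$. Suppose that (\ref{eq:condition}) holds for all finitely supported weights on configurations with $(f,g)\in\mathcal{S}$. Then one policy has $e_\pi(f,g)\ge E(f,g)$ for all $(f,g)\in\mathcal{S}$.
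\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:extension}.
\end{IEEEproof}
\vspace*{0.1in}

It remains to find exponents that satisfy (\ref{eq:condition}). Let $\lambda_0,\lambda_1>0$ satisfy $(K-2)\lambda_0+2\lambda_1=1$, and put
\begin{align*}
\lambda(v):=(1-2v)\lambda_0+2v\lambda_1,\qquad 0\le v\le1/2.
\end{align*}
If $w$ is $\frac12$-balanced, the numbers $\lambda(w(a))$ are positive and sum to one. We bound the maximum in (\ref{eq:condition}) from below by the average with these weights. Write $h_v(\rho):=(\rho^v-1)/v$, with $h_0:=\log$.

\begin{proposition}
\label{prop:inequalities}
Condition (\ref{eq:condition}) holds with $r=1/2$ in each of the following cases. All minima are over $0\le v\le1/2$.
\begin{enumerate}[(i)]
\item In the Gaussian family,
\begin{align*}
E(f,g)=D(f\Vert g)\,\min_v\lambda(v)\big(1-v-\lambda(v)\big).
\end{align*}
\item In the Poisson and finite families, with $\rho_j=g_j/f_j$,
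\begin{align}
\label{eq:Epoisson}
E(f,g)=\min_v\sum_jf_j\left[1+\lambda(v)(\rho_j-1)-e^{\lambda(v)h_v(\rho_j)}\right].
\end{align}
\item In any family, if all configurations have the same $f$,
\begin{align*}
E(f,g)=\min_v\lambda(v)\,C(v)/v,
\end{align*}
where $C(v)/v$ is read as $D(f\Vert g)$ at $v=0$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Fix a $\frac12$-balanced $w$. Write $v_a=w(a)$ and $\ell_a=\lambda(v_a)$. Sums and products over $\Psi=(H,f,g)$ run over the support of $w$. It suffices to show that $\sum_a\ell_aI_a(w)\ge\sum_\Psi w_\Psi E(f,g)$.

(i) Here $2I_a(w)=\sum_\Psi w_\Psi\Vert q_a-p_\Psi^a\Vert^2$, where $q_a=\sum_\Psi w_\Psi p_\Psi^a$ is the average of the means. Let $b_a=q_a-\sum_k\ell_kq_k$ and $V=\sum_a\ell_a\Vert b_a\Vert^2$. For one configuration, put $\Delta=g-f$. A second moment is at least the variance, so
\begin{align}
\label{eq:variance}
\sum_a\ell_a\big\Vert q_a-\Delta1_{\{a=H\}}-f\big\Vert^2\ \ge\ V-2\ell_H\langle b_H,\Delta\rangle+\ell_H(1-\ell_H)\Vert\Delta\Vert^2.
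\end{align}
The configurations with odd index $a$ have total weight $v_a$. Hence $V\ge\sum_\Psi w_\Psi\,\ell_H\Vert b_H\Vert^2/v_H$. Also, $\Vert b\Vert^2/v-2\langle b,\Delta\rangle\ge-v\Vert\Delta\Vert^2$ for every $b$ and every $v>0$. Averaging (\ref{eq:variance}) over $w$ now gives
\begin{align*}
\sum_a\ell_aI_a(w)\ \ge\ \sum_\Psi w_\Psi\,\ell_H(1-v_H-\ell_H)\,\Vert\Delta\Vert^2/2,
\end{align*}
as required.

(ii) In the Poisson family,
\begin{align*}
I_a(w)=\sum_j\Big[\sum_\Psi w_\Psi\,p_{\Psi,j}^a-\prod_\Psi(p_{\Psi,j}^a)^{w_\Psi}\Big].
\end{align*}
In the finite family $I_a(w)$ is at least this sum, because $-\log x\ge1-x$. So we may work with one coordinate at a time, and we drop the index $j$.

The $\ell$-average of the arithmetic means is $\sum_\Psi w_\Psi f[1+\ell_H(\rho-1)]$. The geometric mean at process $a$ is $\bar fL_a$, where
\begin{align*}
\bar f=\prod_\Psi f^{w_\Psi},\qquad
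L_a=\prod_{\Psi:H=a}\rho^{w_\Psi}\ \le\ 1+\sum_{\Psi:H=a}w_\Psi h_{v_a}(\rho).
\end{align*}
The last step is the inequality of the means, applied to the numbers $\rho^{v_a}$ with weights $w_\Psi/v_a$. If $v_a=0$, both sides equal one. Using $1+x\le e^x$, and then the inequality of the means again, we obtain
\begin{align*}
\sum_a\ell_a\bar fL_a\ \le\ \bar f\exp\Big(\sum_\Psi w_\Psi\ell_Hh_{v_H}(\rho)\Big)
=\prod_\Psi\big(fe^{\ell_Hh_{v_H}(\rho)}\big)^{w_\Psi}\ \le\ \sum_\Psi w_\Psi fe^{\ell_Hh_{v_H}(\rho)}.
\end{align*}
Subtract this from the arithmetic part and sum over the coordinates.

(iii) Write $C_\Psi$ for the function $C$ of the pair in $\Psi$. If $v_a>0$, H\"older's inequality gives
\begin{align*}
I_a(w)=-\log\int\prod_{\Psi:H=a}\big(g^{v_a}f^{1-v_a}\big)^{w_\Psi/v_a}\ \ge\ \sum_{\Psi:H=a}w_\Psi\,C_\Psi(v_a)/v_a.
\end{align*}
If $v_a=0$, then $I_a(w)=0$. Multiply by $\ell_a$ and sum over $a$.
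\end{IEEEproof}
\vspace*{0.1in}

Combining these bounds with the converse gives our main result.

\begin{thm}
\label{thm:main}
Let $K\ge3$, and consider the Poisson, the finite or the Gaussian family.
\begin{enumerate}[(a)]
\item If neither distribution is known, then $\max_\pi\Eff(\pi;p)=\gamma_K$, and one policy attains the maximum at every $p$. In the Gaussian family this policy has $e_\pi(f,g)\ge\gamma_KD(f\Vert g)$ for all $f\ne g$, and no larger constant is possible.
\item If only $f$ is known, then $\max_\pi\Eff(\pi;f)=1/(K+2)$. In the Gaussian family the maximising policy has $e_\pi(f,g)\ge D(f\Vert g)/(K+2)$ for all $g\ne f$, and no larger constant is possible.
\item If both distributions are known and the pair is of type I or II, then $\max_\pi e_\pi(f,g)=E_K(f,g)$. This covers every Gaussian pair and every pair of scalar Poisson rates.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
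The upper bounds are Propositions \ref{prop:convlearn} and \ref{prop:convknown}. For the lower bounds we use Proposition \ref{prop:extension}. The exponents in Proposition \ref{prop:inequalities} are continuous, being minima of jointly continuous functions over a compact interval.

(a) Take $(\lambda_0,\lambda_1)=(\lambda_0^*,\lambda_1^*)$. The set $\{(v,\lambda):\lambda>0,\ v\le1-\lambda-\gamma_K/\lambda\}$ is convex. By (\ref{eq:lambdafacts}) it contains $(0,\lambda_0^*)$ and $(1/2,\lambda_1^*)$. Hence
\begin{align}
\label{eq:convex}
\lambda(v)\big(1-v-\lambda(v)\big)\ge\gamma_K\qquad\text{for all }0\le v\le1/2.
\end{align}
With Proposition \ref{prop:inequalities}(i), this settles the Gaussian family.

In the other two families, put $\rho_j=e^{x_j}$. Then $D(f\Vert g)=\sum_jf_j(e^{x_j}-1-x_j)$. As $x_j\to0$, the bracket in (\ref{eq:Epoisson}) equals
\begin{align}
\label{eq:expansion}
\lambda(v)\big(1-v-\lambda(v)\big)\,x_j^2/2+O(|x_j|^3),
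\end{align}
uniformly in $v$. By (\ref{eq:convex}), $E(f,g)\ge(\gamma_K-o(1))D(f\Vert g)$ as $(f,g)\to(p,p)$.

(b) Take $\lambda(v)=(1+2v)/(K+2)$ in Proposition \ref{prop:inequalities}(iii), and note that $(1+2v)(1-v)\ge1$ on $[0,1/2]$. In the Gaussian family $C(v)/v=(1-v)D(f\Vert g)$. In the other two families, uniformly in $v$ as $g\to f$,
\begin{align*}
C(v)/v\ \ge\ \sum_jf_j[\rho_j-1-h_v(\rho_j)]=(1-v+o(1))D(f\Vert g).
\end{align*}

(c) There are $K$ configurations, and $I_a(w)=C(w(a))$. Let $0<r\le1/K$. Every $r$-balanced $w$ then has $w(i)=r$ for some $i$, and process $i$ gives $I_i(w)=C(r)$. The largest of the other weights lies between $(1-r)/(K-1)$ and $1-r$. Since $C$ is concave,
\begin{align}
\label{eq:knownlower}
\max_aI_a(w)\ \ge\ \max\left\{C(r),\ \min\left\{C(1-r),\ C\Big(\frac{1-r}{K-1}\Big)\right\}\right\}.
\end{align}
Take $r=\min\{1/K,u^*\}$ for type I, and $r=1-u_K$ for type II. Then (\ref{eq:condition}) holds with $E=E_K(f,g)$.
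\end{IEEEproof}
\vspace*{0.1in}

For a known pair of neither type, (\ref{eq:knownlower}) still gives the exponent $C(\min\{1/K,u^*\})$. By concavity and Proposition \ref{prop:convknown}, this is at least $(K-1)/K$ times the optimal exponent.

The guarantee (\ref{eq:Epoisson}) can be negative when some ratio $\rho_j$ is very large. This is repaired at an arbitrarily small cost in efficiency. By (\ref{eq:expansion}), there is $b>1$ such that $E(f,g)>0$ whenever all the $\rho_j$ lie in $[b^{-2},b^2]$. Spend the first $\epsilon n$ slots in round robin. If the $K$ empirical parameter vectors agree within a factor $b$ in every coordinate, run the policy of part (a) in the remaining slots. Otherwise declare the process whose vector is farthest from the coordinatewise median.

By Chernoff bounds, the median rule has exponentially small error at every configuration. Agreement is exponentially unlikely if some $\rho_j$ lies outside $[b^{-2},b^2]$. So every configuration has a positive exponent. As $(f,g)\to(p,p)$, the exponent of the probability of disagreement stays bounded away from zero, while $D(f\Vert g)\to0$. So the efficiency is at least $(1-\epsilon)\gamma_K$.

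For targets of any fixed strength, the price of learning vanishes as the number of processes grows.

\begin{corollary}
In each of the three families there are policies $\pi_K$, using no knowledge of $f$ or $g$, such that $K\,e_{\pi_K}(f,g)\to D(f\Vert g)$ as $K\to\infty$, for every $f\ne g$. Even with $f$ and $g$ known, no policy has an exponent larger than $D(f\Vert g)/(K-1)$.
\end{corollary}

\begin{IEEEproof}
The last claim follows from Proposition \ref{prop:convknown} and $C(u)\le uD(f\Vert g)$. In the Gaussian family, use Theorem \ref{thm:main}(a) and $K\gamma_K\to1$.

In the other families, take $\lambda(v)=(1+\sqrt Kv)/(K+\sqrt K)$ in (\ref{eq:Epoisson}). Let $S(v)=\sum_jf_j[\rho_j-1-h_v(\rho_j)]$. This function is continuous and positive on $[0,1/2]$, and $S(0)=D(f\Vert g)$. Expanding the exponential in (\ref{eq:Epoisson}) gives
\begin{align*}
(K+\sqrt K)\,E(f,g)=\min_v\,(1+\sqrt Kv)\big(S(v)+O(K^{-1/2})\big)\ \longrightarrow\ S(0).
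\end{align*}
\end{IEEEproof}

\section{Application to Visual Search}
\label{sec:visual}
In the model of \cite{VS} for the experiments of Sripati and Olson \cite{SO}, each image elicits Poisson spiking in a population of $d$ neurons, and the subject attends to one of $K$ locations at a time. Suppose that the display is shown for $n$ slots. An exponent $c\,D(f\Vert g)$ means that a small error probability $\alpha$ requires about $\log(1/\alpha)/(c\,D(f\Vert g))$ slots. So $1/c$ measures the viewing time.

Table \ref{tab} lists $1/c$ for a weak target. Its first row comes from (\ref{eq:knownlower}), (\ref{eq:EK}) and the weak-signal form $C(u)\approx u(1-u)D(f\Vert g)$, and applies to pairs of type I or II. The last row is the Gaussian value for a non-adaptive observer who knows both images. If such an observer gives fractions $s_i$ and $s_j$ of the slots to locations $i$ and $j$, it confuses them with exponent $(s_i+s_j)D(f\Vert g)/4$, by \cite[Theorem 1]{NAV}. For some pair of locations this is at most $D(f\Vert g)/(2K)$, and uniform sampling attains that value.

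\begin{table}[ht]
\caption{Viewing time $1/c$ for a weak target}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline\hline
Observer & $K=3$ & $K=6$ & $K=10$ & $K=20$ & $K=100$ & Large $K$\\
\hline
Knows both images & 4.50 & 7.20 & 11.11 & 21.05 & 101.01 & $K+1+O(1/K)$\\
Knows the distractor only & 5 & 8 & 12 & 22 & 102 & $K+2$\\
Knows neither image & 16 & 16 & 16.07 & 23.90 & 103.14 & $K+3+O(1/K)$\\
\hline
Non-adaptive, knows both images & 6 & 12 & 20 & 40 & 200 & $2K$\\
\hline
\end{tabular}
\end{table}

We note four consequences.
\begin{enumerate}
\item In a large display, each unknown image costs as much time as one additional location. In a small display the cost is much greater. For $K=3$, an observer who knows neither image needs $32/9$ times as long as one who knows both.
\item For an observer who knows neither image, the viewing time is constant for $3\le K\le9$. The bottleneck there is a display in which one location seems to lie above the background and another below it. Resolving this requires half of the slots to be spent on the background, and that already suffices to examine up to seven other locations.
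\item For $K\ge9$, an adaptive observer who knows nothing outperforms every non-adaptive observer who knows both images. The ratio of their exponents tends to two.
\item With known rates and one neuron, the proof of Theorem \ref{thm:main}(c) gives different rules for the two kinds of target. If the target lowers the firing rate, it suffices to observe the leader in every slot. If it raises the rate, it suffices to observe the strongest rival of the leader.
\end{enumerate}
These are statements about an ideal observer as $n\to\infty$. We have not compared them with behavioural data.

\section{Conclusion}
\label{sec:conclusion}
We determined the optimal error exponents for detecting an odd process before a deadline, with both, one or neither of the distributions known. With unknown distributions, the constants are exact for all Gaussian pairs in the minimax sense, and for weak targets in the Poisson and finite families. With known distributions, the exponent is exact for all scalar Poisson rates. Since $\gamma_K<1/(K+2)<(K-1)/K^2$, learning has a strictly positive price for every $K\ge3$.

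Three questions remain open. For strong Poisson targets with unknown rates and fixed $K$, we have a lower bound, but not the full set of attainable exponent functions. For known pairs of neither type, our bounds can differ by a factor of up to $K/(K-1)$. Finally, our policy uses a growing grid of configurations, and we have not studied its computational cost or its performance at moderate deadlines.

\appendices
\section{Proof of Proposition \ref{prop:convknown}}
\label{app:known}
For $s\in[0,1]$, let $Q_s=g^sf^{1-s}e^{C(s)}$, and let $T_s$ be the tangent line to $C$ at $s$. Since $C'(s)=-\int Q_s\log(g/f)$, we have
\begin{align*}
D(Q_s\Vert f)=T_s(0),\qquad D(Q_s\Vert g)=T_s(1).
\end{align*}
Write $x_k$ for the cost of the configuration with odd index $k$, and $x_{(1)}\le x_{(2)}$ for the two smallest costs. If the adversary answers an observation of process $a$ with $Q_s$, then $x_a$ grows by $T_s(1)$ and every other cost grows by $T_s(0)$. So a weighted average $\sum_kw_kx_k$ grows by $T_s(w_a)$. By Lemma \ref{lem:game}, it is enough to bound $x_{(2)}(n)$.

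For the bound on arbitrary pairs, let the adversary always use $Q_v$ with $v=\min\{1/(K-1),u^*\}$. The line $T_v$ is non-decreasing, and it is constant if $v=u^*$. So the average of any $K-1$ of the costs grows by at most $C(v)$ per slot. Leaving out the smallest final cost gives $x_{(2)}(n)\le nC(v)$.

Now let the pair be of type I or II, and put $c=E_K(f,g)$. Choose numbers $r,v$ and a line $L$ as follows.
\begin{itemize}
\item Type I with $u^*>1/K$: $r=v=1/K$ and $L=T_{1/K}$.
\item Type II: $r=1-u_K$, $v=u_K/(K-1)$ and $L(u)=T_{u_K}(1-u)$.
\item Type I with $u^*\le1/K$: $r=1/K$ and $L\equiv C(u^*)$. The number $v$ is not needed.
\end{itemize}
In every case $L(u)=c+\kappa(u-r)$ with $\kappa\ge0$, and
\begin{align}
\label{eq:dominate}
L(u)\ge\max\{C(u),C(1-u)\}\qquad\text{for all }u\in[0,1].
\end{align}
Indeed, for $u\le1/2$ this follows from concavity and the type of the pair. For $u>1/2$ it follows from $L(u)\ge L(1-u)$. In the first two cases we also have $r+(K-1)v=1$, $r\le v\le u^*$ and $C(v)=c$.

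Let $\sigma$ be the first time $t\in\{0,\ldots,n\}$ at which $x_{(2)}(t)-x_{(1)}(t)\ge\kappa(n-t)$. Such a time exists, since the inequality holds at $t=n$. In the third case $\sigma=0$. The costs have bounded increments, so
\begin{align}
\label{eq:gap}
\kappa(n-\sigma)\ \le\ x_{(2)}(\sigma)-x_{(1)}(\sigma)\ \le\ \kappa(n-\sigma)+O(1).
\end{align}

{\it First phase.} Up to time $\sigma$ the adversary uses $Q_v$. For every $i$, the average $rx_i+v\sum_{k\ne i}x_k$ grows by at most $T_v(v)=c$ per slot. Let $i$ and $j$ be the indices of the smallest and the second smallest cost at time $\sigma$. Then
\begin{align}
\label{eq:phase1}
rx_i(\sigma)+(1-r)x_j(\sigma)\le c\sigma.
\end{align}

{\it Second phase.} Any line that dominates $C$ on $[0,1]$ also dominates some tangent $T_s$ there. To see this, take $s$ to maximise the difference between $C$ and the line, and use the first-order condition at $s$. By (\ref{eq:dominate}), there are therefore $s$ and $s'$ such that $T_s(u)\le L(u)$ and $T_{s'}(1-u)\le L(u)$ for all $u\in[0,1]$.

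After time $\sigma$, the adversary answers process $i$ with $Q_s$, process $j$ with $Q_{s'}$, and every other process with $f$. In each slot $x_j$ then grows by at most $L(0)$, and $x_i$ grows by at most $L(1)=L(0)+\kappa$. By the left inequality in (\ref{eq:gap}), both final costs are at most
\begin{align*}
x_j(\sigma)+(n-\sigma)L(0)
&=rx_i(\sigma)+(1-r)x_j(\sigma)+r\big[x_j(\sigma)-x_i(\sigma)-\kappa(n-\sigma)\big]+c(n-\sigma)\\
&\le cn+O(1).
\end{align*}
The last step uses (\ref{eq:phase1}) and the right inequality in (\ref{eq:gap}). Lemma \ref{lem:game} completes the proof.
\hfill\IEEEQEDclosed

\section{Proof of Proposition \ref{prop:extension}}
\label{app:extension}
Let $\mathcal{S}_1\subseteq\mathcal{S}_2\subseteq\cdots$ be non-empty finite subsets of $\mathcal{S}$ with dense union. If $\mathcal{S}$ is finite, take them all equal to $\mathcal{S}$. Let $\Theta_m$ be the set of all configurations with $(f,g)\in\mathcal{S}_m$. Let $\eta_m$ be given by Proposition \ref{prop:principle} for $\Theta_m$ and $\epsilon=1/m$.

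For deadline $n$, run $\pi_C(\Theta_m,E,r,\eta_m)$ with the largest $m\le n$ such that $(\log|\Theta_m|)/\eta_m\le\sqrt n$. If there is no such $m$, use $m=1$. The chosen $m$ tends to infinity with $n$. Hence the resulting policy $\pi$ has $e_\pi(f',g')\ge E(f',g')$ for every $(f',g')\in\bigcup_m\mathcal{S}_m$. This proves the claim when $\mathcal{S}$ is finite.

Now let $\Psi=(H,f,g)$ with $(f,g)\in\mathcal{S}$, and let $\Psi'=(H,f',g')$ with $(f',g')$ in the union. Fix $s>1$, and put
\begin{align*}
M:=\max\left\{\int f^s(f')^{1-s},\ \int g^s(g')^{1-s}\right\}.
\end{align*}
Conditioning slot by slot shows that the $s$th moment of $dP_\Psi/dP_{\Psi'}$ under $P_{\Psi'}$ is at most $M^n$. By H\"older's inequality,
\begin{align*}
P_\Psi(\delta\ne H)\le M^{n/s}\,P_{\Psi'}(\delta\ne H)^{1-1/s}.
\end{align*}
Therefore $e_\pi(\Psi)\ge(1-1/s)E(f',g')-(\log M)/s$. In each of the three families, $M\to1$ as $(f',g')\to(f,g)$. Take this limit, use the continuity of $E$, and then let $s\to\infty$.
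\hfill\IEEEQEDclosed

\begin{thebibliography}{99}
\bibitem{VS} N.~K. Vaidhiyan and R.~Sundaresan, ``Learning to detect an oddball target,'' arXiv:1508.05572, 2015.
\bibitem{NAV} S.~Nitinawarat, G.~K. Atia, and V.~V. Veeravalli, ``Controlled sensing for multihypothesis testing,'' \emph{IEEE Trans. Autom. Control}, vol.~58, no.~10, 2013; arXiv:1205.0858.
\bibitem{Vij} S.~Vijayan, ``Towards minimax optimal algorithms for active simple hypothesis testing,'' arXiv:2504.19014, 2025.
\bibitem{SO} A.~P. Sripati and C.~R. Olson, ``Global image dissimilarity in macaque inferotemporal cortex predicts human visual search efficiency,'' \emph{J. Neurosci.}, vol.~30, no.~4, 2010.
\bibitem{Che} H.~Chernoff, ``Sequential design of experiments,'' \emph{Ann. Math. Statist.}, vol.~30, no.~3, 1959.
\bibitem{GK} A.~Garivier and E.~Kaufmann, ``Optimal best arm identification with fixed confidence,'' in \emph{Proc. COLT}, 2016.
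\bibitem{DBV} A.~Deshmukh, S.~Bhashyam, and V.~V. Veeravalli, ``Sequential controlled sensing for composite multihypothesis testing,'' arXiv:1910.12697, 2019.
\bibitem{DS} R.~Degenne and G.~Serr\'e, ``The optimal rates of sequential testing and bandit identification,'' arXiv:2612.05673, 2026.
\bibitem{NV} S.~Nitinawarat and V.~V. Veeravalli, ``Universal scheme for optimal search and stop,'' arXiv:1412.4870, 2014.
\bibitem{Hay} M.~Hayashi, ``Discrimination of two channels by adaptive methods and its application to quantum system,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.
\bibitem{Cas} D.~A. Casta\~n\'on, ``Optimal search strategies in dynamic hypothesis testing,'' \emph{IEEE Trans. Syst., Man, Cybern.}, vol.~25, no.~7, 1995.
\bibitem{Ber} E.~R. Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. dissertation, MIT, 1964.
\bibitem{Bur} M.~V. Burnashev, ``On the reliability function for a BSC with noiseless feedback at zero rate,'' \emph{Probl. Peredachi Inf.}, vol.~58, no.~3, pp.~3--17, 2022.
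\bibitem{LNV} Y.~Li, S.~Nitinawarat, and V.~V. Veeravalli, ``Universal outlier hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014.
\bibitem{CL} A.~Carpentier and A.~Locatelli, ``Tight (lower) bounds for the fixed budget best arm identification bandit problem,'' in \emph{Proc. COLT}, 2016.
\bibitem{Deg} R.~Degenne, ``On the existence of a complexity in fixed budget bandit identification,'' in \emph{Proc. COLT}, 2023.
\bibitem{Gol} M.~Goldberger, ``Fundamental limitations of fixed-budget best-arm identification,'' arXiv:2607.11635, 2026.
\bibitem{KTH} J.~Komiyama, T.~Tsuchiya, and J.~Honda, ``Minimax optimal algorithms for fixed-budget best arm identification,'' in \emph{Proc. NeurIPS}, 2022.
\bibitem{KJH} J.~Komiyama, K.~Jang, and J.~Honda, ``Rate-optimal design for anytime best arm identification,'' arXiv preprint, 2025.
\bibitem{Zig} K.~Sh. Zigangirov, ``Upper bounds for the error probability for channels with feedback,'' \emph{Probl. Inf. Transm.}, vol.~6, no.~2, 1970.
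\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi, \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
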